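# An FPTAS for Budgeted Bipartite Matching with Vertex Costs via Representative Tables

Claude

*Autonomous unpublished manuscript*

## Abstract

We study budgeted matching when profits are earned on the edges and costs are paid on the vertices. For such problems the best known algorithms are efficient polynomial-time approximation schemes (EPTAS) [Doron-Arad, Kulik and Shachnai, ICALP 2023], and the existence of a *fully* polynomial scheme (FPTAS) has been open.

We give a randomized FPTAS for budgeted bipartite matching with arbitrary edge profits and arbitrary vertex costs. We also give one for budgeted assignment of items to the elements of a linear matroid. The budget is never exceeded. Both schemes rest on an exact algorithm that finds a cheapest maximal minor of a polynomial matrix with a prescribed nonzero coefficient, for costs written in binary. Its main component is a *representative table*: a polynomial-size list of values of a generating function of the nearly cheapest solutions, from which every other value can be recovered. Arbitrary edge costs and non-bipartite graphs remain open.

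## 1 Introduction

Many selection problems ask for the most profitable structure that can be paid for. In *budgeted matching* (BM), each edge of a graph has a profit and a cost, and we seek a matching of maximum profit whose cost is within a budget $\beta$. In *budgeted matroid intersection* (BI), the matchings are replaced by the common independent sets of two matroids. This paper treats two cases in which one pays for the participants and earns from the way they are paired.

In *budgeted matching with vertex costs* (BVM) we are given a bipartite graph with sides $U,W$ and edge set $E$, profits $p:E\to\mathbb Q_{\ge0}$, costs $c:U\cup W\to\mathbb Z_{\ge0}$, and a budget $\beta$. A *solution* is a matching whose endpoints cost at most $\beta$ in total. The goal is a solution of maximum profit. This is bipartite BM with edge costs $c(u)+c(w)$.

In *budgeted assignment* (BA) only the vertices of $U$, the *items*, have costs. The side $W$ carries a matroid, represented by a matrix over a finite field. A *solution* is a matching of cost at most $\beta$ whose endpoints in $W$ are independent. Equivalently, BA maximizes a Rado valuation [13] under a knapsack constraint. It is a special case of BI.

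Let $\mathrm{OPT}(I)$ be the optimal profit of an instance $I$, and let $|I|$ be its encoding size. A *polynomial-time approximation scheme* (PTAS) finds a solution of profit at least $(1-\varepsilon)\mathrm{OPT}(I)$ in polynomial time for each fixed $\varepsilon>0$. It is *efficient* (an EPTAS) if its running time is $f(1/\varepsilon)\cdot\mathrm{poly}(|I|)$. It is *fully polynomial* (an FPTAS) if its running time is $\mathrm{poly}(|I|,1/\varepsilon)$. A *randomized* scheme always returns a solution, and meets the profit guarantee with probability at least $2/3$.

Doron-Arad, Kulik and Shachnai [7] gave an EPTAS for BM and BI and asked whether an FPTAS exists. To our knowledge, no FPTAS was known for BVM or BA. Our main results are as follows.

**Theorem 1.** *There is a randomized FPTAS for budgeted matching with vertex costs.*

**Theorem 2.** *There is a randomized FPTAS for budgeted assignment.*

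Both follow from an exact algorithm. For a matrix $A$ and a set $B$ of rows, let $A[B]$ be the submatrix on these rows. Write $[t^k]f$ for the coefficient of $t^k$ in $f$.

**Theorem 3.** *Let $\mathbb F$ be a finite field, and let $A(t)$ be an $N\times r$ matrix over $\mathbb F[t]$ with entries of degree at most $\Delta$, where $1\le r\le N$. Let $c\in\{0,\dots,C\}^N$ and $k\in\mathbb Z_{\ge 0}$, and define*
$$\mathcal B=\{B\subseteq\{1,\dots,N\} : |B|=r,\ [t^k]\det A[B]\neq0\}.$$
*There is a randomized algorithm that runs in time $\mathrm{poly}(N,\Delta,\log C,\log|\mathbb F|)$ and returns either a member of $\mathcal B$ or "none". If $\mathcal B\ne\emptyset$, it returns a member of minimum cost with probability at least $9/10$.*

These results do not answer the question of [7] in full. Our algorithms are randomized, and they handle neither arbitrary edge costs nor non-bipartite graphs.

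### 1.1 Related Work

Berger et al. [3] gave the first PTAS for BM and BI, and Chekuri et al. [5] treated several budgets. Shioura [23] gave a PTAS for gross substitutes valuations under budget constraints, a class that contains the Rado valuations. The EPTAS of [7] enumerates the profitable elements of a solution within a small *representative set*. Doron-Arad, Shachnai and Shmerler [10] recently obtained an EPTAS for all variants of optimization over a single matroid with a linear constraint.

No FPTAS exists for a general matroid given by an oracle, even with additive profits [9]. Some restriction on the matroid in Theorem 2 is therefore necessary. The known FPTASs cover additive profits with cardinality, multiple-choice or laminar constraints; see [8, 10]. In BA the profit is additive when the bipartite graph is itself a matching, and this case already includes the graphic matroids mentioned in [7]. In general, the profit of a set of purchased vertices is the value of an assignment problem and is not additive.

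Determinants give randomized pseudo-polynomial algorithms for exact matching [18] and for exact problems on linear matroids [4]. If both profits and costs are rounded, these yield fully polynomial schemes that may exceed the budget by a factor of $1+\varepsilon$ [21]. The method of [4, 18] proves Theorem 3 with running time polynomial in $C$. Respecting the budget requires time polynomial in $\log C$. For recent preprints on derandomizing exact matching, see [11, 14].

### 1.2 Contribution and Techniques

After rounding the profits, it suffices to find a cheapest matching of each exact profit $k$. This is an instance of Theorem 3. We encode $\mathcal B$ by the function
$$G\ \mapsto\ \sum_{B\in\mathcal B}a_B\det G_B,\qquad a_B=[t^k]\det A[B],$$
where $G$ is an $r\times N$ matrix and $G_B$ is its submatrix on the columns $B$.

We reveal the costs one bit at a time, as in cost scaling [12]. In each round we keep only the *layers* of this sum whose cost is within $r$ of the current optimum. A layer of one round can be evaluated by polynomially many evaluations of layers of the previous round. Plain recursion would therefore take time exponential in the number of bits.

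We stop this growth by compressing each layer into a *representative table*, whose size and evaluation time do not depend on the round. This is our main technical contribution. Compression is possible because a layer behaves, in all the rank tests we use, like a sum of $m$ determinants for a polynomial $m$. It has two parts.

First, the values at all matrices within rank distance $O(\log m)$ of a base matrix can be recovered from a grid of polynomially many values. We write the difference as $YX$ and interpolate in $Y$ and then in $X$. Each interpolation is the standard procedure for learning read-once branching programs [2, 16, 19], also known as cross interpolation [20].

Second, if the base is random, these values determine the values one step further away. We can then move the base by one row, rebuild the table, and repeat until we reach any target. The extra step completes a low-rank matrix from a spanning block, as in the flat extension principle [6]. The block is spanning by a counting argument in the exterior algebra, in the spirit of Lovász [17] and Kalai [15]. Arbitrary targets are reduced to random ones as in [1].

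**Organization of the paper:** Section 2 contains definitions and basic facts. Section 3 presents the algorithms and proves the theorems, assuming the existence of representative tables. Sections 4 and 5 construct the tables. Section 6 discusses open problems. Two proofs from Section 3 appear in the Appendix.

## 2 Preliminaries

Let $[n]=\{1,\dots,n\}$, and let $f(S)=\sum_{e\in S}f(e)$. Throughout, $\mathbb F$ is a finite field, and random vectors and matrices are uniform. We use the Schwartz–Zippel lemma [22, 24]: a nonzero polynomial of degree $\delta$ vanishes at a random point with probability at most $\delta/|\mathbb F|$.

### 2.1 Forms and Width

**Lemma 4.** *Let $\pi:\mathbb F^h\to Q$ be a polynomial map of degree at most $\delta$ into a vector space of dimension at most $D$. Except with probability $D\delta/|\mathbb F|$, the images of $D$ independent random points span the same subspace as the whole image of $\pi$.*

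*Proof.* Suppose that the images drawn so far do not span this subspace. Some linear functional $\lambda$ vanishes on them but not on the whole image. Then $\lambda\circ\pi$ is a nonzero polynomial, so the next draw increases the dimension except with probability $\delta/|\mathbb F|$. At most $D$ increases are needed. ∎

**Lemma 5.** *Consider a square matrix over a field, in which $n$ rows vary and the others are fixed. Split the varying rows into groups of sizes $i$ and $n-i$. Let $H[u,v]$ be the determinant when the two groups are set to $u$ and $v$. Then $H$ has rank at most $\binom ni$. The same holds for columns.*

*Proof.* If the fixed rows are dependent, then $H=0$. Otherwise, multiply on the right by an invertible matrix that turns the fixed rows into $[\,0\mid I\,]$. The determinant becomes a constant times an $n\times n$ determinant in the transformed varying rows. Its Laplace expansion along the first group is a sum of $\binom ni$ products of a function of $u$ and a function of $v$. ∎

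A *form* is a function of $G\in\mathbb F^{r\times N}$ of the type
$$Z(G)=\sum_{B\subseteq[N],\,|B|=r}z_B\det G_B,\qquad z_B\in\mathbb F .$$
It is multilinear and alternating in the rows of $G$, and $Z(PG)=\det(P)Z(G)$ for every $r\times r$ matrix $P$. As a polynomial, it is zero only if all $z_B$ are zero.

An *array* $\mathbf G=(G_{uv})$ is a finite two-dimensional arrangement of matrices in $\mathbb F^{r\times N}$. We write $Z(\mathbf G)$ for the matrix with entries $Z(G_{uv})$.

**Definition 6.** An array $\mathbf G$ is *$\rho$-bounded* if, for every field $\mathbb K\supseteq\mathbb F$ and every $A\in\mathbb K^{N\times r}$, the matrix with entries $\det(G_{uv}A)$ has rank at most $\rho$. A form $Z$ has *width at most $m$* if $\operatorname{rank}Z(\mathbf G)\le m\rho$ for every $\rho$ and every $\rho$-bounded array $\mathbf G$.

### 2.2 Instance Definition

We treat BVM and BA together. An instance of *budgeted priced matching* (BP) consists of the following.

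- A bipartite graph with sides $U=U_0\cup U_1$ and $W=W_0\cup W_1$ (disjoint unions) and edge set $E$.
- A matroid on $U_0$ and a matroid on $W_0$, both represented over the same finite field.
- Costs $c:U_1\cup W_1\to\mathbb Z_{\ge0}$, profits $p:E\to\mathbb Q_{\ge0}$, and a budget $\beta\ge 0$.

The vertices in $U_1\cup W_1$ are *priced*. A matching $M$ is *feasible* if its endpoints in $U_0$ are independent and its endpoints in $W_0$ are independent. Its cost $c(M)$ is the total cost of its priced endpoints. A *solution* is a feasible matching with $c(M)\le\beta$.

BVM is the case $U_0=W_0=\emptyset$, and BA is the case $U_0=W_1=\emptyset$.

## 3 The Algorithm

The algorithm relies on the next lemma, which is proved in Sections 4 and 5.

**Lemma 7 (representative tables).** *There are randomized algorithms* Build *and* Evaluate *which, given $N$, $r$ and $m$, use $\mathrm{poly}(N,m)$ field operations and satisfy the following for every form $Z$ of width at most $m$.*

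1. Build *draws a list of matrices from a distribution that does not depend on $Z$. It asks for the values of $Z$ on this list and returns a table $\mathcal T$.*
2. Evaluate$(\mathcal T,G)$ *has no further access to $Z$. For every fixed $G$, it returns $Z(G)$ with probability at least $1-\mathrm{poly}(N,m)/|\mathbb F|$ over the coins of both algorithms.*

We first prove Theorem 3. Fix its input, assume that $\mathcal B\neq\emptyset$ and $|\mathbb F|>\max\{\Delta r,3r\}$, and let $a_B=[t^k]\det A[B]$. Suppose that the costs have $\ell$ bits. For $0\le s\le\ell$, define
$$c^s=\lfloor c/2^{\ell-s}\rfloor,\qquad o_s=\min_{B\in\mathcal B}c^s(B),$$
where the rounding is coordinatewise. Thus $c^0=0$ and $c^\ell=c$.

**Definition 8.** For $0\le s\le \ell$ and $0\le i\le r$, the *$i$-th layer of round $s$* is the form
$$Z_{s,i}(G)=\sum_{B\in\mathcal B:\ c^s(B)=o_s+i}a_B\det G_B .$$

By the Cauchy–Binet formula, $Z_{0,0}(G)=[t^k]\det(GA(t))$, which can be computed by interpolation in $t$. The other layers of round $0$ are zero. The width of the layers does not depend on the costs.

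**Lemma 9.** *Every layer has width at most $m=(r+1)(\Delta r+1)$.*

The proof is in Appendix A. To pass from round $s-1$ to round $s$, define for $0\le h\le 2r$
$$S_h(G)=\sum_{B\in\mathcal B:\ c^s(B)=2o_{s-1}+h}a_B\det G_B .$$

**Lemma 10.** *Let $1\le s\le \ell$.*

1. *The values $S_0(G),\dots,S_{2r}(G)$ can be computed in polynomial time from the values of the layers of round $s-1$ at $3r+1$ matrices. These matrices depend only on $G$ and $c$.*
2. *Let $h$ be the least index with $S_h\neq0$. Then $h\le r$, $o_s=2o_{s-1}+h$, and $Z_{s,i}=S_{h+i}$ for $0\le i\le r$.*

*Proof.* Write $c^s=2c^{s-1}+b$ with $b\in\{0,1\}^N$, and let $D_\theta=\operatorname{diag}(\theta^{b_1},\dots,\theta^{b_N})$. Then
$$\sum_{i=0}^r\theta^{2i}Z_{s-1,i}(GD_\theta)=\sum_{B\in\mathcal B:\ c^{s-1}(B)\le o_{s-1}+r}a_B\,\theta^{\,c^s(B)-2o_{s-1}}\det G_B .$$
This is a polynomial in $\theta$ of degree at most $3r$, so its values at $3r+1$ points determine it. If $c^s(B)=2o_{s-1}+h$ with $h\le2r$, then $c^{s-1}(B)\le o_{s-1}+r$. Hence the coefficient of $\theta^h$ is $S_h(G)$, which proves the first claim.

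Since $0\le b(B)\le r$, we have $2o_{s-1}\le o_s\le 2o_{s-1}+r$. The second claim now follows from the definitions. ∎

> **Algorithm 1:** CheapestBasis$(A,c,k)$
>
> 1. Replace each cost $c_e$ by $2^Nc_e+2^{e-1}$. Let $\ell$ be the number of bits of the new costs.
> 2. Draw a random $G$. If $[t^k]\det(GA(t))=0$, return "none".
> 3. Set $o_0\leftarrow0$, and run Build for $Z_{0,0},\dots,Z_{0,r}$.
> 4. For $s=1,\dots,\ell$:
>    - (a) Draw a random $G$. Compute $S_0(G),\dots,S_r(G)$ using Lemma 10 and the tables of round $s-1$.
>    - (b) Let $h$ be the least index with $S_h(G)\ne0$, and return "none" if there is no such index. Set $o_s\leftarrow2o_{s-1}+h$.
>    - (c) Run Build, with fresh coins, for each $Z_{s,i}=S_{h+i}$. Answer its queries using Lemma 10 and the tables of round $s-1$.
> 5. Let $B$ be the set whose indicator vector is given by the lowest $N$ bits of $o_\ell$. Return $B$ if $B\in\mathcal B$, and "none" otherwise.

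**Proof of Theorem 3:** We first ensure that $|\mathbb F|\ge K$, for a sufficiently large $K=\mathrm{poly}(N,\Delta,\log C)$. If $|\mathbb F|<K$, we pass to an extension of size between $K$ and $K^2$, found by exhaustive search. This does not change $\mathcal B$.

After Step 1, a cheapest member of $\mathcal B$ is also cheapest for the original costs, and the lowest $N$ bits of its cost identify it. There are $\ell=O(N+\log C)$ rounds. Each makes polynomially many calls to Evaluate, and such a call reads only one stored table. The running time is therefore polynomial. Membership in $\mathcal B$ is checked directly in Step 5.

Suppose that $\mathcal B\ne\emptyset$, and consider the first error in the run. There are two possibilities.

- A nonzero form vanishes at the random matrix in Step 2 or Step 4(a). Each such event has probability at most $r/|\mathbb F|$.
- A call to Evaluate errs on a table that holds correct values. The matrices passed to Evaluate in round $s$ depend only on $c$ and the coins of round $s$. They are thus independent of the coins that built the tables of round $s-1$. By Lemmas 7 and 9, each such event has probability at most $\mathrm{poly}(N,m)/|\mathbb F|$.

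By the union bound, for large enough $K$ there is no error with probability at least $9/10$. In that case Lemma 10 shows that every $o_s$ is correct, and Step 5 returns a cheapest member of $\mathcal B$. ∎

Theorem 3 gives an exact algorithm for BP with small profits. The reduction is in Appendix A.

**Lemma 11.** *There is a randomized algorithm* ExactMatch *that takes a BP instance $I$, weights $\hat p:E\to\{0,\dots,\Delta\}$ and an integer $k$, and runs in time $\mathrm{poly}(|I|,\Delta)$. It returns either a feasible matching $M$ with $\hat p(M)=k$, or "none". If such a matching exists, it returns one of minimum cost with probability at least $2/3$.*

> **Algorithm 2:** FPTAS$(I,\varepsilon)$
>
> 1. Delete every edge $e$ for which $\{e\}$ is not a solution. If no edge of positive profit remains, return $\emptyset$.
> 2. Let $n=|E|$ and $P=\max_{e\in E}p(e)$. Set $\hat p(e)=\lfloor n\,p(e)/(\varepsilon P)\rfloor$ for all $e\in E$.
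> 3. Run ExactMatch$(I,\hat p,k)$ for $k=0,\dots,\hat p(E)$.
> 4. Among $\emptyset$ and the returned matchings of cost at most $\beta$, return one of maximum profit.

**Proofs of Theorem 1 and Theorem 2:** Since $\hat p(e)\le n/\varepsilon$, Algorithm 2 runs in time $\mathrm{poly}(|I|,1/\varepsilon)$. It always returns a solution.

Let $M^*$ be an optimal solution. No edge of $M^*$ is deleted in Step 1, and $P\le\mathrm{OPT}(I)$. With probability at least $2/3$, the call with $k=\hat p(M^*)$ returns a feasible matching $M$ with $c(M)\le c(M^*)\le\beta$. Then
$$p(M)\ \ge\ \frac{\varepsilon P}{n}\,\hat p(M)\ =\ \frac{\varepsilon P}{n}\,\hat p(M^*)\ \ge\ p(M^*)-\varepsilon P\ \ge\ (1-\varepsilon)\mathrm{OPT}(I).\qquad∎$$

The scheme also tolerates edge costs with few distinct values.

**Corollary 12.** *For every constant $d$, there is a randomized FPTAS for bipartite BM with edge costs given as $c(u)+c(w)+\delta(uw)$, where $c$ and $\delta$ are nonnegative integers and $\delta$ takes at most $d$ distinct values.*

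*Proof.* Run Algorithm 2 with the full edge costs in Steps 1 and 4. If $\delta(e)$ is the $i$-th value, replace $\hat p(e)$ by $\hat p(e)(n+1)^d+(n+1)^{i-1}$. The new weight of a matching determines both its rounded profit and the sum of $\delta$ over its edges. Among matchings of a given new weight, minimizing the vertex cost therefore minimizes the total cost, and the preceding proof applies. ∎

## 4 Evaluating a Form Near the Base

In this section and the next, fix a form $Z$ of width at most $m$. Let $j$ be the least integer with $(3/2)^j>m$, and set
$$q=2j-1,\qquad D=m\cdot4^j .$$
We have $2^j\le2m^2$, so $D\le4m^5$. The *distance* between two matrices is the rank of their difference. We construct a table that gives the values of $Z$ within distance $q$ of a base matrix.

**Definition 13.** A function $\varphi:(\mathbb F^d)^q\to\mathbb F$ is *thin* if it is affine in each of its $q$ arguments and, for every $0\le i\le q$, the matrix
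$$\varphi^{(i)}=\big(\varphi(u,v)\big)_{u\in(\mathbb F^d)^i,\ v\in(\mathbb F^d)^{q-i}}$$
has rank at most $D$.

**Lemma 14.** *Let $G\in\mathbb F^{r\times N}$, $Y\in\mathbb F^{r\times q}$ and $X\in\mathbb F^{q\times N}$. For fixed $G$ and $Y$, the value $Z(G+YX)$ is a thin function of the rows of $X$. For fixed $G$ and $X$, it is a thin function of the columns of $Y$.*

*Proof.* For every $N\times r$ matrix $A$ over an extension of $\mathbb F$, the Schur complement formula gives
$$\det\big((G+YX)A\big)=\det\begin{pmatrix}GA&Y\\-XA&I_q\end{pmatrix}.$$
Each row of $X$ enters exactly one row of the block matrix, and each column of $Y$ enters exactly one column. The determinant is therefore affine in each of them. The same holds for $Z$, which is a linear combination of such determinants.

By Lemma 5, the array that defines $\varphi^{(i)}$ is $\binom qi$-bounded. Hence $\operatorname{rank}\varphi^{(i)}\le m\binom qi\le D$. ∎

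A *sample in dimension $d$* is obtained by drawing independent random tuples $u^1,\dots,u^D,v^1,\dots,v^D\in(\mathbb F^d)^q$. Its *points* are
$$(u^a_{<i},\ e,\ v^b_{>i})\qquad\text{for } i\in[q],\ \ a,b\in[D],\ \ e\in\{0,e_1,\dots,e_d\}.$$
Here $e_1,\dots,e_d$ are the unit vectors, and the subscripts select a prefix or a suffix of a tuple. There are at most $qD^2(d+1)$ points.

**Lemma 15.** *There is an algorithm* Interpolate *that uses $\mathrm{poly}(d,D)$ field operations and has the following property. For every thin $\varphi$, except with probability $2q^2D/|\mathbb F|$ over the sample, it computes $\varphi(x)$ for every $x$ from the values of $\varphi$ on the points of the sample.*

*Proof.* By Lemma 4, except with the stated probability, the following holds for all $1\le i<q$. The rows of $\varphi^{(i)}$ indexed by the prefixes $u^a_{\le i}$ span its row space, and the columns indexed by the suffixes $v^b_{>i}$ span its column space. Assume this event.

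Since $\varphi$ is affine in each argument, the given values determine $\varphi(u^a_{<i},y,v^b_{>i})$ for every $y\in\mathbb F^d$. Given $x=(x_1,\dots,x_q)$, we compute for $i=0,\dots,q-1$ a vector $\alpha^i\in\mathbb F^D$ such that
$$\varphi(x_{\le i},\cdot)=\sum_{a}\alpha^i_a\,\varphi(u^a_{\le i},\cdot).\tag{1}$$
For $i=0$ all prefixes are empty, and we take $\alpha^0=(1,0,\dots,0)$. Given $\alpha^{i-1}$, compute
$$\mu_b=\varphi(x_{\le i},v^b_{>i})=\sum_a\alpha^{i-1}_a\,\varphi(u^a_{<i},x_i,v^b_{>i})\qquad(b\in[D]).$$
If $i=q$, then $\mu_1=\varphi(x)$. Otherwise, solve the linear system
$$\sum_a\alpha^i_a\,\varphi(u^a_{\le i},v^b_{>i})=\mu_b\qquad(b\in[D]).$$
It has a solution because the chosen rows span the row space. For any solution, the difference between the two sides of (1) is a vector in the row space that vanishes on the chosen columns. These columns span the column space, so the difference is zero. ∎

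**Definition 16.** A *table with base $G$* consists of $G$, two independent samples $\mathcal X$ and $\mathcal Y$ in dimensions $N$ and $r$, and the values
$$Z(G+YX)\qquad(X\in\mathcal X,\ Y\in\mathcal Y).$$
A point of $\mathcal X$ is read as the rows of a matrix $X$, and a point of $\mathcal Y$ as the columns of a matrix $Y$.

Algorithm Build draws a random base and two samples, all independently, and asks for these values. The next lemma shows how to read a table.

**Lemma 17.** *There is an algorithm* Near *that uses $\mathrm{poly}(N,m)$ field operations and has the following property. Fix $G$ and $G'$ at distance at most $q$. Given a table with base $G$, it returns $Z(G')$ except with probability $\mathrm{poly}(N,m)/|\mathbb F|$ over the two samples.*

*Proof.* Factor $G'-G=Y'X'$ with $Y'\in\mathbb F^{r\times q}$ and $X'\in\mathbb F^{q\times N}$, by a fixed rule.

For each $X\in\mathcal X$, the function $Y\mapsto Z(G+YX)$ is thin, and the table holds its values on $\mathcal Y$. Use Interpolate to compute $Z(G+Y'X)$. This gives the values on $\mathcal X$ of the thin function $X\mapsto Z(G+Y'X)$. One more call to Interpolate gives $Z(G+Y'X')=Z(G')$.

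The functions in the first stage do not depend on $\mathcal Y$, and the function in the second stage does not depend on $\mathcal X$. So Lemma 15 applies to each of the $|\mathcal X|+1$ calls, and the union bound completes the proof. ∎

## 5 Moving the Base

We now show that the values within distance $q$ of a random base determine the values at distance $q+1=2j$. Let $\Lambda^i$ be the $i$-th exterior power of $\mathbb F^N$. We may assume that $|\mathbb F|>j\binom{3j}{j}$. Indeed, this quantity is polynomial in $m$, so for smaller fields the error bound in Lemma 7 is vacuous.

The following lemma is the key step.

**Lemma 18.** *Let $\pi:\Lambda^j\to Q$ be a surjective linear map with $\dim Q<\binom{3j}{j}$. For $g=(g_1,\dots,g_{2j})\in(\mathbb F^N)^{2j}$, let*
$$Q(g)=\sum_{i=1}^{2j}\pi\big(g_i\wedge\Lambda^{j-1}\big).$$
*Then a random $g$ satisfies $Q(g)=Q$, except with probability $\dim Q/|\mathbb F|$.*

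*Proof.* We first show that $Q(g)=Q$ for some $g$. Assume towards a contradiction that $Q(g)\ne Q$ for every $g$. Draw $3j$ random vectors $g_1,\dots,g_{3j}$. For each $S\subseteq[3j]$ of size $j$, let
$$g_S=\bigwedge_{i\in S}g_i,\qquad Q_S=Q\big((g_i)_{i\notin S}\big).$$

Fix $S$ and condition on the vectors $g_i$ with $i\notin S$. By assumption, some nonzero linear functional $\lambda$ on $Q$ vanishes on $Q_S$. Wedge products span $\Lambda^j$, so $\lambda(\pi(g_S))$ is a nonzero polynomial of degree $j$ in the remaining vectors. Hence $\pi(g_S)\in Q_S$ with probability at most $j/|\mathbb F|$. By the union bound, there is a choice of the $3j$ vectors for which $\pi(g_S)\notin Q_S$ for all $S$.

Every other $j$-element set $S'$ contains an index outside $S$, and so $\pi(g_{S'})\in Q_S$. Thus none of the $\binom{3j}{j}$ vectors $\pi(g_S)$ lies in the span of the others. This contradicts the bound on $\dim Q$.

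Now take $g$ with $Q(g)=Q$, and choose a basis of $Q$ whose members have the form $\pi(g_i\wedge z)$ with $z\in\Lambda^{j-1}$. Keep the indices $i$ and the elements $z$ fixed, and let $g$ vary. The determinant of these vectors is a nonzero polynomial in $g$ of degree at most $\dim Q$. The Schwartz–Zippel lemma completes the proof. ∎

**Lemma 19.** *Suppose that $r\ge2j$. There is a randomized algorithm* Extend$(G,Y,X)$, *for $Y\in\mathbb F^{r\times2j}$ and $X\in\mathbb F^{2j\times N}$, that uses $\mathrm{poly}(N,m)$ field operations and satisfies the following.*

1. *It asks for the values of $Z$ on a list of matrices at distance at most $q$ from $G$. The list depends only on $G$, $Y$, $X$ and its coins.*
2. *Let $Y$ be fixed and $G$ be random. Except with probability $\mathrm{poly}(m)/|\mathbb F|$ over $G$ and the coins, it returns $Z(G+YX)$ for every $X$.*

*Proof.* Choose an invertible $r\times r$ matrix $P$, depending only on $Y$, such that $PY$ is zero outside its first $2j$ rows. Let $g_1,\dots,g_{2j}$ be the first rows of $PG$, and let $G^-$ be the matrix of its remaining rows. The rows of $P(G+YX)$ are then some vectors $x_1,\dots,x_{2j}$ followed by $G^-$. Define
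$$\omega(y_1,\dots,y_{2j})=Z(y_1,\dots,y_{2j},G^-).$$
Since $Z(G+YX)=\det(P)^{-1}\omega(x_1,\dots,x_{2j})$, it suffices to compute this value of $\omega$.

*Available values.* Suppose that one of the arguments of $\omega$ equals some $g_i$. At the price of a sign, we can move it to position $i$. The resulting matrix $G''$ differs from $PG$ in at most $q$ rows. So $P^{-1}G''$ is within distance $q$ of $G$, and $Z(G'')=\det(P)Z(P^{-1}G'')$. Thus each such value of $\omega$ costs one permitted query.

*A bilinear form of low rank.* The function $\omega$ is multilinear and alternating, so it defines a bilinear form $H(\xi,\eta)=\omega(\xi\wedge\eta)$ on $\Lambda^j$. We have $H(\eta,\xi)=(-1)^jH(\xi,\eta)$, so its left and right kernels coincide. Let $\pi:\Lambda^j\to Q$ be the quotient by this kernel.

Consider the array whose entry for two $j$-tuples of vectors $u,v$ is the matrix with rows $u,v,G^-$. By Lemma 5 it is $\binom{2j}{j}$-bounded. Therefore
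$$\dim Q=\operatorname{rank}H\le m\binom{2j}{j}<\binom{3j}{j}.$$
The last inequality holds because
$$\binom{3j}{j}\Big/\binom{2j}{j}=\prod_{i=1}^j\frac{2j+i}{j+i}\ge(3/2)^j>m .$$
Note also that $\dim Q\le D$.

*A spanning family.* The matrix $PG$ is uniform. Hence $g=(g_1,\dots,g_{2j})$ is uniform and independent of $G^-$, which determines $\pi$. By Lemma 18, $Q(g)=Q$ except with probability $D/|\mathbb F|$.

For each $i\in[2j]$, the algorithm draws $D$ elements $g_i\wedge z_2\wedge\dots\wedge z_j$ with fresh random vectors $z_2,\dots,z_j$. Call these $2jD$ elements $\xi_a$. By Lemma 4, except with probability $2j^2D/|\mathbb F|$, their images span $Q(g)$. Assume from now on that they span $Q$. This event does not involve $X$.

*Completion.* Let $\zeta=x_1\wedge\dots\wedge x_j$ and $\eta=x_{j+1}\wedge\dots\wedge x_{2j}$. Every $\xi_a$ is a wedge product with a factor $g_i$, so the values $H(\xi_a,\xi_b)$, $H(\zeta,\xi_b)$ and $H(\xi_a,\eta)$ are all available. Solve
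$$\sum_a\alpha_aH(\xi_a,\xi_b)=H(\zeta,\xi_b)\qquad\text{for all }b .$$
A solution exists because the images of the $\xi_a$ span $Q$. For any solution, $\zeta-\sum_a\alpha_a\xi_a$ is orthogonal to every $\xi_b$, and hence to all of $\Lambda^j$. Thus
$$\omega(x_1,\dots,x_{2j})=H(\zeta,\eta)=\sum_a\alpha_aH(\xi_a,\eta).\qquad∎$$

To evaluate $Z$ at an arbitrary matrix, we walk to it one row at a time. In Algorithm 3, $e_a\in\mathbb F^r$ is the $a$-th unit column vector.

> **Algorithm 3:** Evaluate$(\mathcal T,G^*)$, where $\mathcal T$ has base $G_0$
>
> 1. If $r\le q$, return Near$(\mathcal T,G^*)$.
> 2. Draw a random $R\in\mathbb F^{r\times N}$. For each of $r+1$ fixed, distinct, nonzero elements $\theta\in\mathbb F$:
>    - (a) For $a\in[r]$, let $G_a$ consist of the first $a$ rows of $G^*+\theta R$ and the last $r-a$ rows of $G_0$. Write $G_a=G_{a-1}+e_ah_a$, where $h_a$ is a row vector. Set $\mathcal T_0\leftarrow\mathcal T$.
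>    - (b) For $a=1,\dots,r$, draw fresh samples $\mathcal X_a,\mathcal Y_a$ and fill a table $\mathcal T_a$ with base $G_a$. Compute its entry $Z(G_a+YX)$ as Extend$\big(G_{a-1},\,[\,Y\mid e_a\,],\,\binom{X}{h_a}\big)$, and answer the queries of Extend by applying Near to $\mathcal T_{a-1}$.
>    - (c) Compute $Z(G^*+\theta R)$ as Near$(\mathcal T_r,G_r)$.
> 3. Interpolate the polynomial $\theta\mapsto Z(G^*+\theta R)$, and return its value at $0$.

**Proof of Lemma 7:** The first property is immediate from the definition of Build. If $r\le q$, every matrix is within distance $q$ of $G_0$, and the second property is Lemma 17.

Suppose that $r\ge q+1=2j$. Algorithm 3 fills $r(r+1)$ tables. Each has $\mathrm{poly}(N,m)$ entries, and each entry is computed from the preceding stored table with $\mathrm{poly}(N,m)$ operations. This proves the bound on the running time.

In Step 2(b) we have
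$$G_a+YX=G_{a-1}+[\,Y\mid e_a\,]\binom{X}{h_a},$$
so Extend is asked for the right value. The polynomial in Step 3 has degree at most $r$, so $r+1$ values determine it. The output is therefore correct unless some call to Extend or Near errs although it is given correct values. All the matrices used in these calls are determined by $G^*$ and the coins, and do not depend on any computed value. We bound the two kinds of error separately.

- *Calls to* Extend. Since $\theta\neq0$, the matrix $G^*+\theta R$ is uniform and independent of $G_0$. Hence $G_{a-1}$ is uniform. It is also independent of $\mathcal Y_a$, which determines the matrix $[\,Y\mid e_a\,]$. Thus Lemma 19 applies after conditioning on $\mathcal Y_a$.
- *Calls to* Near. The base of $\mathcal T_{a-1}$ and the queries made to it are functions of $G^*$, $G_0$, $R$, $\mathcal X_a$, $\mathcal Y_a$ and the coins of Extend. They are independent of the samples of $\mathcal T_{a-1}$, so Lemma 17 applies. The same holds for the query in Step 2(c).

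There are $\mathrm{poly}(N,m)$ calls, and each errs with probability at most $\mathrm{poly}(N,m)/|\mathbb F|$. The union bound completes the proof. ∎

## 6 Discussion

We obtained fully polynomial schemes for budgeted bipartite matching with vertex costs and for budgeted assignment to a linear matroid. The underlying algorithm optimizes costs written in binary subject to an exact constraint written in unary. It uses only two properties of the solution family: its generating form can be evaluated, and the layers of this form have polynomial width. We have not tried to optimize the degree of the running time, which is large.

The main open problem is still an FPTAS for BM itself, and our proof meets two obstacles there. With arbitrary edge costs, the natural encoding makes $G$ represent the degree constraints on one side of the graph. Then $G$ can no longer be a uniformly random matrix, as Lemma 19 requires. In a non-bipartite graph, the determinants become Pfaffians, for which the rank bound of Lemma 5 fails.

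It is also open whether the randomization can be removed. For Corollary 12 this is at least as hard as derandomizing bipartite exact matching, because the reduction of Berger et al. [3] needs only the edge costs $0$ and $1$.

## References

[1] D. Beaver and J. Feigenbaum. Hiding instances in multioracle queries. In *STACS*, 1990.

[2] A. Beimel, F. Bergadano, N. H. Bshouty, E. Kushilevitz and S. Varricchio. Learning functions represented as multiplicity automata. *Journal of the ACM*, 47(3), 2000.

[3] A. Berger, V. Bonifaci, F. Grandoni and G. Schäfer. Budgeted matching and budgeted matroid intersection via the gasoline puzzle. *Mathematical Programming*, 128, 2011.

[4] P. M. Camerini, G. Galbiati and F. Maffioli. Random pseudo-polynomial algorithms for exact matroid problems. *Journal of Algorithms*, 13(2), 1992.

[5] C. Chekuri, J. Vondrák and R. Zenklusen. Multi-budgeted matchings and matroid intersection via dependent rounding. In *SODA*, 2011.

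[6] R. E. Curto and L. A. Fialkow. Solution of the truncated complex moment problem for flat data. *Memoirs of the AMS*, 119(568), 1996.

[7] I. Doron-Arad, A. Kulik and H. Shachnai. An EPTAS for budgeted matching and budgeted matroid intersection via representative sets. In *ICALP*, 2023. arXiv:2302.05681.

[8] I. Doron-Arad, A. Kulik and H. Shachnai. An FPTAS for budgeted laminar matroid independent set. *Operations Research Letters*, 51, 2023.

[9] I. Doron-Arad, A. Kulik and H. Shachnai. Lower bounds for matroid optimization problems with a linear constraint. In *ICALP*, 2024. arXiv:2307.07773.

[10] I. Doron-Arad, H. Shachnai and G. Shmerler. Tight approximation results for matroid optimization with a linear constraint. arXiv:2609.28708, 2026.

[11] Y. Du. Bipartite exact matching in P. arXiv:2604.01571, 2026.

[12] H. N. Gabow. Scaling algorithms for network problems. *Journal of Computer and System Sciences*, 31(2), 1985.

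[13] J. Garg, E. Husić and L. A. Végh. Approximating Nash social welfare under Rado valuations. In *STOC*, 2021.

[14] D. Goel. Deterministic exact matching in subexponential time. arXiv:2612.04427, 2026.

[15] G. Kalai. Algebraic shifting. *Advanced Studies in Pure Mathematics*, 33, 2002.

[16] A. Klivans and A. Shpilka. Learning restricted models of arithmetic circuits. *Theory of Computing*, 2, 2006.

[17] L. Lovász. Flats in matroids and geometric graphs. In *Combinatorial Surveys*, Academic Press, 1977.

[18] K. Mulmuley, U. V. Vazirani and V. V. Vazirani. Matching is as easy as matrix inversion. *Combinatorica*, 7(1), 1987.

[19] N. Nisan. Lower bounds for non-commutative computation. In *STOC*, 1991.

[20] I. Oseledets and E. Tyrtyshnikov. TT-cross approximation for multidimensional arrays. *Linear Algebra and its Applications*, 432(1), 2010.

[21] C. H. Papadimitriou and M. Yannakakis. On the approximability of trade-offs and optimal access of web sources. In *FOCS*, 2000.

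[22] J. T. Schwartz. Fast probabilistic algorithms for verification of polynomial identities. *Journal of the ACM*, 27(4), 1980.

[23] A. Shioura. Polynomial-time approximation schemes for maximizing gross substitutes utility under budget constraints. *Mathematics of Operations Research*, 40(1), 2015.

[24] R. Zippel. Probabilistic algorithms for sparse polynomials. In *EUROSAM*, 1979.

## A Omitted Proofs from Section 3

**Proof of Lemma 9:** Choose distinct $t_0,\dots,t_{\Delta r}\in\mathbb F$. By Lagrange interpolation, there are $\lambda_0,\dots,\lambda_{\Delta r}\in\mathbb F$ such that $[t^k]f=\sum_h\lambda_hf(t_h)$ for every polynomial $f$ of degree at most $\Delta r$.

Let $\tau$ be an indeterminate, and let $D_\tau=\operatorname{diag}(\tau^{c^s_1},\dots,\tau^{c^s_N})$. By the Cauchy–Binet formula,
$$F(G):=\sum_{B\in\mathcal B}a_B\,\tau^{\,c^s(B)-o_s}\det G_B=\tau^{-o_s}\sum_{h=0}^{\Delta r}\lambda_h\det\big(G\,D_\tau A(t_h)\big).$$
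The first expression shows that $F(G)$ is a polynomial in $\tau$, and that its coefficient of $\tau^i$ is $Z_{s,i}(G)$.

Let $\mathbf G$ be a $\rho$-bounded array. The second expression shows that $F(\mathbf G)$ has rank $\rho'\le(\Delta r+1)\rho$ over $\mathbb F(\tau)$. Since $\mathbb F[\tau]$ is a principal ideal domain, the columns of $F(\mathbf G)$ generate a free $\mathbb F[\tau]$-module of rank $\rho'$. Hence $F(\mathbf G)=F'F''$ for matrices $F',F''$ over $\mathbb F[\tau]$ with inner dimension $\rho'$.

Write $F'_a$ and $F''_a$ for their coefficients of $\tau^a$. Then
$$Z_{s,i}(\mathbf G)=\sum_{a=0}^iF'_aF''_{i-a}.$$
This matrix has rank at most $(i+1)\rho'\le(r+1)(\Delta r+1)\rho$. ∎

**Proof of Lemma 11:** We first build the matrix. Take the matrix that represents the matroid on $U_0$. For each $u\in U_1$, add a new coordinate and represent $u$ by the corresponding unit vector. This assigns a vector to every vertex of $U$. Let $r$ be the number of coordinates, adding a zero coordinate if needed so that $r\ge1$. Do the same for $W$, obtaining $r'$ coordinates.

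Give the new coordinate of a priced vertex the cost $\gamma$ of that vertex, and give all other coordinates cost $\gamma=0$. Let $L$ and $R$ be the matrices whose columns, indexed by the edges $uw\in E$, are the vectors of $u$ and of $w$, respectively. With a variable $x_e$ for each edge, define
$$T=L\cdot\operatorname{diag}\big(x_e\,t^{\hat p(e)}\big)_{e\in E}\cdot R^{\mathsf T}.$$
For $J\subseteq[r]$ and $J'\subseteq[r']$ of equal size, the Cauchy–Binet formula gives
$$F_{J,J'}(x):=[t^k]\det T[J,J']=\sum_{M\subseteq E:\ |M|=|J|,\ \hat p(M)=k}\det L[J,M]\,\det R[J',M]\prod_{e\in M}x_e .$$

**Claim 20.** *Every monomial of $F_{J,J'}$ corresponds to a feasible matching $M$ with $\hat p(M)=k$ and $c(M)=\gamma(J)+\gamma(J')$. Conversely, every feasible matching $M$ with $\hat p(M)=k$ gives a monomial of some $F_{J,J'}$.*

*Proof.* The set $M$ is a feasible matching exactly when its columns are independent both in $L$ and in $R$. This holds exactly when $\det L[J,M]\det R[J',M]\ne0$ for some $J,J'$.

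Suppose that this product is nonzero, and let $u\in U_1$. If $u$ is an endpoint of $M$, then its coordinate lies in $J$, since otherwise $L[J,M]$ has a zero column. If $u$ is not an endpoint, then its coordinate is not in $J$, since otherwise $L[J,M]$ has a zero row. The same holds for $W_1$, and the formula for the cost follows. ∎

Extend the field, if necessary, so that it has more than $20r(|E|+1)+\Delta r$ elements. If there are no matroids in the instance, use any such field. Substitute random values for $x$, and let
$$A(t)=\begin{pmatrix}I_r\\T^{\mathsf T}\end{pmatrix}.$$
Its $r$-element row sets correspond bijectively to the pairs $(J,J')$ of equal size, through $B=([r]\setminus J)\cup\{r+i:i\in J'\}$. Moreover, $\det A[B]=\pm\det T[J,J']$.

Let $\Gamma$ be the largest vertex cost. Give the row of each left coordinate $i$ the cost $\Gamma-\gamma(i)$, and the row of each right coordinate $i$ the cost $\Gamma+\gamma(i)$. These costs are nonnegative, and the cost of $B$ is $\gamma(J)+\gamma(J')$ plus a constant independent of $B$.

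Run CheapestBasis on this input. Suppose that a feasible matching of weight $k$ exists, and fix a pair that corresponds, by Claim 20, to a cheapest one. Its polynomial is nonzero of degree at most $r$, so it survives the substitution with probability at least $19/20$. Every pair that survives has a nonzero polynomial, and thus corresponds to a feasible matching of weight $k$ and cost $\gamma(J)+\gamma(J')$. With probability at least $17/20$, we therefore obtain a pair $(J,J')$ with $F_{J,J'}\ne0$ whose cost is the minimum cost of such a matching.

It remains to extract a monomial of $F_{J,J'}$. Go over the edges in order. For each edge $e$, use one fresh random evaluation to test whether the polynomial stays nonzero when $x_e$ is set to zero. If it does, set $x_e=0$ permanently. All tests are correct with probability at least $19/20$. In that case the final polynomial is nonzero, and every remaining edge occurs in each of its monomials. So the remaining edges form a single monomial, which by Claim 20 is the required matching.

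Finally, check that the output is a feasible matching of weight $k$, and return "none" if it is not. The overall success probability is at least $4/5$, and the running time is $\mathrm{poly}(|I|,\Delta)$. ∎
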